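# SymTFTs from descent beyond the BF approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetry descent produces the SymTFT of a geometrically engineered QFT from an eleven-dimensional action for the RR fields. Gagliano and García Etxebarria used it to obtain $BF$ terms for finite and $U(1)$ symmetries, with an answer that either depends on an ordering of the fields or counts each $U(1)$ twice. We carry out the reduction in twisted differential K-theory, for any spin link and spacetime. It splits into a finite sector and a continuous sector, and the latter matches the defect group without ambiguity or doubling. We then determine when the K-theory of spacetime changes the finite sector. For $d\le5$ it leaves the modulus of the partition function unchanged, up to a $\mathbb Z_2$ tadpole. For the 6d $(2,0)$ $\mathfrak{su}(N)$ theory, the $BF$ partition function is correct if and only if $N$ is coprime to 6. For even $N$ the 0-form and 2-form symmetries form a 3-group, and for $3\mid N$ the 0-form symmetry has an anomaly of order three.

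## 1 Introduction

The symmetries of a $d$-dimensional QFT, together with their anomalies and gaugings, are encoded in a $(d+1)$-dimensional topological theory, the SymTFT [1]. The construction covers $U(1)$ symmetries as well as finite ones [2, 3]. For a QFT engineered on a cone, the SymTFT comes from reducing string theory on the link $L$ [4]. In the symmetry descent approach [5], which builds on [6, 7], the RR fields are edge modes of an eleven-dimensional Chern–Simons theory, and it is this theory that is reduced on $L$.

Gagliano and García Etxebarria [8] performed descent in ordinary differential cohomology and found a Lagrangian of the form
$$\mathcal L_{BF}=\sum K\,\tilde n\cup\delta\tilde m+\sum J\,n\cup\delta B , \tag{1.1}$$
whose two sums describe finite and $U(1)$ symmetries. They observed that the second sum depends on the order in which the bulk fields are multiplied, and that in six dimensions it can miss part of the defect group or contain extra terms. Their K-theory motivated action restores the symmetry between orderings, but it contains every $U(1)$ together with its electromagnetic dual, and it is still evaluated degree by degree.

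RR fields are quantised in K-theory [9], so the charges of defects lie in the twisted K-theory of the link [10, 11]. The most complete results we know are those of Hosseini and Zhang [12] and of Cvetič, Hübner, Tian, Wang and Zhang [13]. They derive the finite sector for orbifold links from differential K-theory, including its linking form and quadratic refinement. Comparing the groups and pairings attached to the link, they find new charge groups for $\mathbb C^4/\Gamma$ and agreement with cohomology for $\mathbb C^2/\Gamma$. We will see that the K-theory of *spacetime* matters too, and that it changes the partition function precisely in six-dimensional cases such as $\mathbb C^2/\Gamma$.

Our first result replaces (1.1), for any spin link with any NSNS flux $H$. For even $d$, which includes all Calabi–Yau cones, it reads
$$\mathcal L_{\rm Sym}=\sum_a n_a\,\delta\bar B_a+\tfrac12\,\lambda(c,\delta\bar c). \tag{1.2}$$
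All fields are K-theory cochains on spacetime. The field $c$ has coefficients in $T=\operatorname{Tor}K_H^*(L)$, with linking form $\lambda$. The fields $n_a$ and $B_a$ have coefficients in $\mathbb Z$ and $\mathbb R/\mathbb Z$, and $a$ labels a basis of a Lagrangian sublattice of $K_H^*(L)/T$, which the engineering geometry selects. (For $4\mid d$, theta angles of order two may also be present.) No term couples the two sectors, whatever torsion the link or spacetime may have, and this decoupling holds for odd $d$ too.

Our second result compares the finite sector of (1.2) with the $BF$ theory that has the same coefficients. On a closed spin $(d+1)$-manifold $M$,
$$|Z_K(M)|^2=\epsilon_K(M)\,\frac{\mathcal Z_0(M)}{\Delta(M)},\qquad |Z_{BF}(M)|^2=\epsilon_{BF}(M)\,\mathcal Z_0(M). \tag{1.3}$$
Here $\mathcal Z_0>0$ counts flat fields, the factors $\epsilon\in\{0,1\}$ are tadpole conditions which equal 1 if $|T|$ is odd, and $\Delta$ is a positive integer. We show that $\Delta=1$ for all $M$, unless $d=6$ and the coefficient group $D$ of the odd-degree fields has order divisible by 2 or 3. In that case there is always an $M$ with $|Z_K(M)|<|Z_{BF}(M)|$.

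Our third result identifies the missing terms. The $(2,0)$ $\mathfrak{su}(N)$ theory has $\mathbb Z_N$ fields $A_1$, $C_3$ and a 5-form dual to $A_1$. Write $\lambda(1,1)=u/N$ and let $\beta$ be the Bockstein. For even $N$ the 3-form is not closed:
$$\delta C_3=\tfrac N2\,(\beta A_1)^2 \pmod N. \tag{1.4}$$
For odd $N$ divisible by 3, and connected $M$,
$$Z_K=\frac{Z_{BF}}{|H^1(M;\mathbb Z_N)|}\sum_{A\in H^1(M;\mathbb Z_N)}\exp\Big(-\frac{2\pi i\,u}{3}\int_M A\cup(\beta A)^3\Big), \tag{1.5}$$
while $Z_K=Z_{BF}$ for $N$ coprime to 6. The mechanism is related to the way the operation $Sq^3$ constrains the type IIA partition function in [14]. Other couplings in this SymTFT, obtained from the supergravity action, are discussed in [15].

We take the descent prescription as our starting point and keep the NSNS background fixed. We do not obtain a closed formula for the phase of $Z_K$ when $N$ is even. Where $\Delta=1$ we claim only (1.3), and not an equivalence of extended field theories.

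Section 2 collects the background and defines the partition functions. Section 3 derives (1.2), and section 4 derives (1.3) and the conditions for $\Delta=1$. Section 5 treats the six-dimensional theories.

## 2 Review of background material

### 2.1 Symmetry descent in differential K-theory

Let $L$ be a closed spin manifold of dimension $n=9-d$ with NSNS class $H\in H^3(L;\mathbb Z)$. Let $W$ be a compact spin $(d+2)$-manifold with boundary $M$. RR fields lie in $\check K_H^j(M\times L)$, with $j=0$ for IIA and $j=1$ for IIB, and bulk fields lie in $\check K_H^{j+1}(W\times L)$. We read degrees modulo 2, and suppress Bott elements and Koszul signs except where they matter.

We use three standard inputs.

1. Twisted differential K-theory has products, a conjugation $a\mapsto\bar a$ that reverses the twist, and integration over spin fibres obeying the projection formula [16, 17]. The flat classes of degree $s$ form $K_H^{s-1}(\,\cdot\,;\mathbb R/\mathbb Z)$, and the topological class of a flat $y$ is its Bockstein $\beta y$. The product of a flat class with $\check a$ is flat and depends only on the topological class of $\check a$.

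2. By Poincaré–Pontryagin duality [18], the form $J(f,f')=\int_L f\bar f'$ is unimodular on $K_H^*(L)/T$. The linking form $\lambda(\beta y,t)=\int_L y\bar t\in\mathbb R/\mathbb Z$ is nondegenerate on $T=T^0\oplus T^1$.

3. The bulk action of Belov and Moore [6] is $2\pi i\,q$, where $q$ is an even quadratic refinement of a symmetric pairing:
$$q(a+b)-q(a)-q(b)=\langle a,b\rangle=\int_{W\times L}a\,\bar b\ \in\mathbb R/\mathbb Z,\qquad q(-a)=q(a). \tag{2.1}$$

Equation (2.1) gives $2q(a)=\langle a,a\rangle$ and $q(ka)=k^2q(a)$. On classes of odd order, $q$ is therefore determined by the pairing. We will need nothing else about $q$.

In descent the bulk fields are pure gauge on the boundary, and the gauge parameters are the fields of the SymTFT [5]. A configuration is thus a class on the pair $(W,M)$. Substituting $a=\delta c$ in a bulk density $\frac12\lambda(a,\bar a)$ gives the coboundary of $\frac12\lambda(c,\delta\bar c)$. We use boundary Lagrangians such as (1.2) as shorthand for the corresponding bulk actions, and all derivations are made in the bulk.

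### 2.2 Partition functions for finite symmetries

Suppose the bulk fields are classified by a spectrum $\mathcal X$ with finite homotopy groups. We discard those above degree $d+2$ and set $G_i=\pi_i\operatorname{Maps}((W,M),\mathcal X)$. Then $G_0$ is the group of fields, $G_1$ the group of gauge automorphisms, and so on. The standard finite path integral [1, 19] is
$$Z(W)=\prod_{i\ge1}|G_i|^{(-1)^i}\sum_{a\in G_0}e^{2\pi i\,q(a)}. \tag{2.2}$$
A higher cutoff multiplies this by a constant to the power $\chi(W,M)$, which is a local counterterm.

The bulk theory is invertible, so (2.2) is the SymTFT partition function on $M$ times an invertible bulk factor. On a slab the two ends decouple, and we define
$$|Z(M)|^2:=Z(M\times[0,1]). \tag{2.3}$$
This makes sense whether or not $M$ bounds, and it is independent of the cutoff when $M$ has odd dimension.

We write $Z_K$ for (2.2) with the finite K-theoretic fields found below. We write $Z_{BF}$ for the theory in which $\mathcal X$ is replaced by the product of Eilenberg–MacLane spectra with the same homotopy groups. Its action is the cup product built from $\lambda$, with the Pontryagin square of a quadratic refinement of $\lambda$ for a self-paired field. This is the first sum in (1.1), with coefficient group $T$.

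## 3 SymTFTs for finite and $U(1)$ symmetries from K-theory

### 3.1 Splitting the fields

Choose a graded splitting $K_H^*(L)=F\oplus T$ with $F$ free. Let $f_\alpha$ be a homogeneous basis of $F$, and let $f^\alpha\in F$ be the dual basis, so that $J(f^\alpha,f_\gamma)=\delta^\alpha_\gamma$. For a compact manifold or pair $Y$, define
$$\mathcal T^s(Y)=\Big\{y\in K_H^{s-1}(Y\times L;\mathbb R/\mathbb Z)\ :\ \int_L y\,\bar f_\alpha=0\ \text{ for all }\alpha\Big\}. \tag{3.1}$$
These will be the finite fields. An expansion in products of classes on $Y$ and on $L$ misses the Tor terms of the Künneth formula, and (3.1) is designed to keep them.

The map $y\mapsto(\int_L y\bar f_\alpha)_\alpha$ has the right inverse $(z_\alpha)\mapsto\sum z_\alpha f^\alpha$. Both are induced by maps of modules over the K-theory spectrum $K$. Hence $\mathcal T$ is a cohomology theory represented by a $K$-module, and
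$$K_H^{*-1}(Y\times L;\mathbb R/\mathbb Z)=\bigoplus_\alpha K(Y;\mathbb R/\mathbb Z)\,f^\alpha\ \oplus\ \mathcal T^*(Y). \tag{3.2}$$

When $Y$ is a point, the first summand is the image of K-theory with real coefficients, which is the kernel of $\beta$. The image of $\beta$ is $T$, so $\beta:\mathcal T^s({\rm pt})\to T^s$ is an isomorphism. It follows that
$$\bigoplus_\alpha K(Y)\,f_\alpha\ \oplus\ \mathcal T^*(Y)\longrightarrow K_H^*(Y\times L),\qquad (x_\alpha,y)\mapsto\sum x_\alpha f_\alpha+\beta y, \tag{3.3}$$
is an isomorphism for a point. It is a map of cohomology theories, so it is an isomorphism for every $Y$.

Now choose differential lifts $\check f_\alpha$ and make the ansatz
$$\check a=\sum_\alpha\check x_\alpha\,\check f_\alpha+y,\qquad \check x_\alpha\in\check K(W,M),\quad y\in\mathcal T^{j+1}(W,M). \tag{3.4}$$
By (3.2) and (3.3), it contains every flat field and meets every topological sector. It omits only topologically trivial fluctuations, namely the massive Kaluza–Klein modes.

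Since $y$ is flat, its pairing with the other terms depends only on their topological classes:
$$\langle y,\check x_\alpha\check f_\alpha\rangle=\int_W\Big(\int_L y\,\bar f_\alpha\Big)\bar x_\alpha=0 .$$
Therefore
$$q(\check a)=q\Big(\sum\check x_\alpha\check f_\alpha\Big)+q(y), \tag{3.5}$$
and the two sectors decouple exactly. The pairing (2.1) is symmetric, so no ordering has been chosen.

### 3.2 The finite sector

We identify $\mathcal T$ by the standard argument that $K$-modules are classified by their homotopy groups [20]. Write $T$ as a sum of cyclic groups. A generator of order $m$ is a module map from a shift of $K$ to $\mathcal T$. It is killed by $m$, so it extends over the cofibre $K/m$, which represents $K(\,\cdot\,;\mathbb Z_m)$. The sum of these extensions is an isomorphism on homotopy groups, and hence
$$\mathcal T^{s}(Y)\cong K^{s}(Y;T^0)\oplus K^{s-1}(Y;T^1) \tag{3.6}$$
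naturally in $Y$. Call the two summands $\mathcal T_0$ and $\mathcal T_1$.

The pairing on $\mathcal T$ is $\int_W$ of $\int_L y\,\overline{\beta y'}$. The latter is a module map from $\mathcal T\wedge_K\bar{\mathcal T}$ to a shift of $K_{\mathbb R/\mathbb Z}$. Because $\mathbb R/\mathbb Z$ is injective, module maps $P\to K_{\mathbb R/\mathbb Z}$ are the same as homomorphisms $\pi_0P\to\mathbb R/\mathbb Z$.

Assume now that $d$ is even, so that $n$ is odd. Then $\lambda$ pairs each $T^i$ nondegenerately with itself, and $\lambda(T^1,T^0)=0$. The homotopy groups of $\mathcal T_i\wedge_K\bar{\mathcal T}_i$ are $T^i\otimes T^i$ in even degree and $\operatorname{Tor}(T^i,T^i)$ in odd degree. For odd $n$ the pairing is detected on the former, where it equals $\lambda$. So the pairing on $\mathcal T_i$ is the unique one induced by $\lambda$.

There may also be a pairing between $\mathcal T_1$ and $\mathcal T_0$, but a change of splitting removes it. The pairing defines a map from $\mathcal T$ to the Pontryagin dual of $\bar{\mathcal T}_0$, and this map is an equivalence on $\mathcal T_0$. Its fibre is a complement to $\mathcal T_0$ with homotopy groups $T^1$. We take this fibre as $\mathcal T_1$. It is orthogonal to $\mathcal T_0$ in one order by construction, and in the other by the symmetry of (2.1).

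It is convenient to set $D=T^{j+1}$ and $D'=T^j$. The finite bulk fields and their pairing are then
$$a\in K^0(W,M;D)\oplus K^1(W,M;D'),\qquad \langle a,b\rangle=\int_W\lambda(a,\bar b). \tag{3.7}$$
This is the second term of (1.2). On the boundary, $D$ gives fields of odd degree and $D'$ gives fields of even degree.

### 3.3 The continuous sector

The fields $\check x_\alpha$ have a Chern–Simons action with unimodular level matrix $J$. Their edge modes are Maxwell fields, with each photon appearing in both electric and magnetic form. To obtain a topological theory, one makes one member of each dual pair flat and keeps only the flux class of the other. This is the weak coupling limit and photon truncation analysed in [21]. The choice must be made for whole K-theory classes, and so it is a choice of graded Lagrangian sublattice $\Lambda=\Lambda^\perp\subset F$.

We continue with even $d$, so that $J$ pairs $F^0$ with $F^1$. Choose a complement to $\Lambda^0$ in $F^0$, and add to it its annihilator in $F^1$. This gives an isotropic complement to $\Lambda$. Take a basis $e_a$ of $\Lambda$ and the dual basis $e^a$ of this complement, and restrict to fields
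$$\check x=\sum_a\big(\check n_a\,\check e_a+B_a\,e^a\big),\qquad B_a\ \text{flat}.$$
The projection formula gives
$$\langle\check x,\check x'\rangle=\sum_a\int_W\big(B_a\bar n'_a+B'_a\bar n_a\big)+\sum_{a,b}\theta_{ab}\int_W n_a\bar n'_b,\qquad \theta_{ab}=\int_L\check e_a\bar{\check e}_b . \tag{3.8}$$
There is no $BB'$ term because the complement is isotropic. Because $\Lambda$ is isotropic, $\theta_{ab}$ is flat, that is, an angle in $\mathbb R/\mathbb Z$. So (3.8) depends on $\check n_a$ only through its class $n_a\in K(W,M)$, and the theory is topological.

Conjugation acts on the Bott element by $-1$, which gives $\theta_{ba}=\sigma\theta_{ab}$ with $\sigma=(-1)^{(n+1)/2}$. Changing the lifts by flat classes, $\check e_a\to\check e_a+\sum_b\varphi_{ab}e^b$, shifts $\theta_{ab}$ by $\varphi_{ab}+\sigma\varphi_{ba}$. It does not affect (3.1). For $d\equiv2\pmod 4$ this removes $\theta$ entirely. For $4\mid d$ it removes everything except diagonal entries of order two. What remains is the first term of (1.2), with the quadratic refinement understood. It is the K-theory form of the SymTFT of [2, 3], with one $U(1)$ gauge field for each dual pair.

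The engineering geometry selects $\Lambda$. Let $X$ be a smooth compact spin manifold with boundary $L$ over which $H$ extends, such as a truncated resolution of the cone. By Poincaré duality, the defect group of branes on relative cycles modulo screening is
$$\mathbb D=K_H^*(X)/\operatorname{im}K_H^*(X,L)\ \cong\ \operatorname{im}\big(K_H^*(X)\to K_H^*(L)\big).$$
Rationally, the annihilator of this image under $J$ is the kernel of the coboundary map to $K_H^{*+1}(X,L)$. By exactness that kernel is the image itself. Hence the saturation $\Lambda_X$ of the image in $F\cong K_H^*(L)/T$ is Lagrangian.

For $\Lambda=\Lambda_X$ the gauge fields $B$ take values in $(F/\Lambda_X)\otimes\mathbb R/\mathbb Z$, whose charge lattice is $\Lambda_X$. The number of $U(1)$ fields therefore equals the rank of $\mathbb D$. If $K_H^*(X,L)$ is torsion-free, the image is already saturated, and the charge lattice is exactly the free part of $\mathbb D$.

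## 4 Comparison with the $BF$ theory

In this section $d$ may have either parity. For $d>6$ the link has no torsion and there is no finite sector, so we assume $d\le 6$.

### 4.1 The partition function on a slab

Relative classes on $M\times[0,1]$ are suspensions, so their products vanish. By (2.1), $q$ is then a character with values in $\frac12\mathbb Z/\mathbb Z$. The sum in (2.2) equals $\epsilon(M)|G_0|$, where $\epsilon=1$ if this character is trivial and $\epsilon=0$ otherwise. This is a tadpole condition of the kind found in [9], and it is automatically satisfied when $|T|$ is odd. Thus
$$|Z(M)|^2=\epsilon(M)\prod_{i\ge1}\big|\pi_i\operatorname{Maps}(M,\mathcal X)\big|^{(-1)^{i-1}}. \tag{4.1}$$

These homotopy groups are computed by the Atiyah–Hirzebruch spectral sequence, which has $H^p(M;\pi_k\mathcal X)$ in total degree $k-p$. The part of total degree one is the group of flat $BF$ fields,
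$$H^{\rm odd}(M;D)\oplus H^{\rm even}(M;D'). \tag{4.2}$$
Let $\mathcal Z_0(M)$ be the product in (4.1) evaluated on the $E_2$ page. In the $BF$ theory there are no differentials, and so $|Z_{BF}|^2=\epsilon_{BF}\mathcal Z_0$.

In K-theory each differential lowers the total degree by one. A differential between two positive degrees removes the same factor from the numerator and the denominator of (4.1). A differential from degree one to degree zero removes the order of its image from the numerator only. This proves (1.3), with
$$\Delta(M)=\prod_r\big|\text{image of }d_r\text{ on the fields (4.2)}\big|. \tag{4.3}$$
These differentials involve only homotopy groups below the cutoff. By (3.6), they are the differentials of the spectral sequences for $K(M;\mathbb Z_m)$, where $\mathbb Z_m$ runs over the cyclic summands of $T$.

### 4.2 Differentials on spin manifolds

We now show the following for a closed spin manifold $M$ and any $m$.

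- If $\dim M\le6$, all differentials for $K(M;\mathbb Z_m)$ vanish.
- If $\dim M=7$, all differentials on classes of even degree vanish. Those on classes of odd degree also vanish if $m$ is coprime to 6.

We may take $M$ connected and $m$ a power of a prime $p$. Only differentials of odd length occur. For odd $p$, the Adams splitting of $p$-local K-theory [22] forces their length to be at least $2p-1$, which settles $p\ge5$.

Differentials out of $H^0$ vanish, since those classes are pulled back from a point. Differentials into the top degree vanish, since $\int_M$ splits off the top cell. In dimension at most six this leaves only $d_3$ on $H^1$ and $H^2$. For even-degree classes in dimension seven it leaves only $d_3$ on $H^2$. Both vanish for odd $p$, so let $m=2^k$.

The differential $d_3$ is a stable cohomology operation. Let $\rho$ be reduction modulo 2, let $\iota:\mathbb Z_2\to\mathbb Z_m$ be the inclusion, and let $\beta$ and $\beta_2$ be the integral Bocksteins for $\mathbb Z_m$ and $\mathbb Z_2$. The groups $H^2(H\mathbb Z;\mathbb Z_m)$ and $H^3(H\mathbb Z;\mathbb Z_m)$ both have order two, with generators $\iota Sq^2\rho$ and $\beta_2Sq^2\rho$. The cofibre sequence $H\mathbb Z\to H\mathbb Z\to H\mathbb Z_m$ then shows that
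$$d_3=s_1\,\iota Sq^2\rho\,\beta+s_2\,\beta_2Sq^2\rho \pmod m \tag{4.4}$$
for some $s_1,s_2\in\{0,1\}$.

Take $\dim M=7$ and $x\in H^2(M;\mathbb Z_m)$. The class $Sq^2\rho x=\rho x^2$ lifts to $\mathbb Z_{2m}$ by the Pontryagin square. Its Bockstein $\beta_2$ is therefore divisible by $m$, and the second term of (4.4) vanishes.

We pair the first term with an arbitrary $y\in H^2(M;\mathbb Z_m)$. On a spin manifold $Sq^2$ vanishes into the top degree, and $Sq^1\rho\beta x=0$. The Cartan formula then gives
$$\int_M\rho y\cup Sq^2\rho\beta x=\rho\int_M y^2\,\beta x .$$
The Bockstein also vanishes into the top degree, so
$$0=\int_M\beta(y^2x)=2\int_M y\,\beta y\,x+\int_M y^2\beta x\pmod m .$$
Thus $\int_M y^2\beta x$ is even, and the first term pairs to zero with every $y$. By Poincaré duality, $d_3x=0$.

If $\dim M\le6$, multiply $M$ by a torus to reach dimension seven. Pullback to the product is injective, so $d_3$ vanishes on $H^2(M;\mathbb Z_m)$. For $A\in H^1(M;\mathbb Z_m)$ and a degree-one generator $\vartheta$ of the torus, stability gives $d_3A\times\vartheta=\pm d_3(A\times\vartheta)=0$. Hence $d_3A=0$, and both statements are proved.

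Substituting in (4.3), we obtain
$$\Delta(M)=1\quad(d\le5),\qquad\qquad \Delta(M)=\frac{|H^{\rm odd}(M;D)|}{|K^1(M;D)|}\quad(d=6), \tag{4.5}$$
and the last expression equals 1 if $|D|$ is coprime to 6.

The same result can be applied to the link. If $H=0$ and $n\le6$, then
$$K^0(L)\cong H^{\rm even}(L;\mathbb Z),\qquad K^1(L)\cong H^{\rm odd}(L;\mathbb Z). \tag{4.6}$$
Indeed, the integral spectral sequence degenerates in this range, because $\beta_2Sq^2\rho$ vanishes on $H^1$ and $H^2$ and the top cell splits off. So $K^s=K^s(L)$ is an iterated extension of the summands of $H^s$, the integral cohomology of parity $s$.

The orders of $G/mG$ and of the $m$-torsion subgroup $G[m]$ are submultiplicative in extensions. Therefore
$$|K^s(L;\mathbb Z_m)|=|K^s/m|\,|K^{s+1}[m]|\le|H^s/m|\,|H^{s+1}[m]|=|H^s(L;\mathbb Z_m)| .$$
We have just shown that the two ends are equal. Hence $|K^s/m|=|H^s/m|$ for all $m$, and these numbers determine a finitely generated abelian group.

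The isomorphism (4.6) was suggested for spin six-manifolds in [23]; see also [24] for Calabi–Yau threefolds. Here it shows that, for $3\le d\le6$ and $H=0$, our coefficient group $T$ is the one used in (1.1).

## 5 6d $\mathcal N=(1,1)$ and $\mathcal N=(2,0)$ $\mathfrak{su}(N)$ theories

Take $L=S^3/\mathbb Z_N$ and $H=0$. Then $T^0=\mathbb Z_N$ and $T^1=0$, while $F$ is generated by $1$ and the top class $f_3$. Type IIA gives the $(1,1)$ theory, with $D=0$ and $D'=\mathbb Z_N$. Type IIB gives the $(2,0)$ theory, with $D=\mathbb Z_N$ and $D'=0$.

### 5.1 The $U(1)$ symmetries

The resolved singularity $X$ has $K^1(X)=0$, so $\Lambda_X=\mathbb Z\cdot1$. Expanding the first term of (1.2) by degree, and omitting signs and K-theoretic corrections, we find
$$\begin{aligned}
(1,1):&\quad n_6\,\delta B_0+n_4\,\delta B_2+n_2\,\delta B_4+n_0\,\delta B_6,\\
(2,0):&\quad n_5\,\delta B_1+n_3\,\delta B_3+n_1\,\delta B_5 .
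\end{aligned}$$

The first line describes the $U(1)^{(-1)}$, $U(1)^{(1)}$ and $U(1)^{(3)}$ symmetries associated with D2, D4 and D6 branes. These are exactly the continuous symmetries in the defect group listed in [8]. Its last term is associated with the D8 brane, which was not included there.

In the second line the D3 brane contributes only $n_5\delta B_1$. The extra term $m_2\delta A_4$ found in [8] is absent. That term, and the dual terms found there for the $(1,1)$ theory, belong to the other Lagrangian $\Lambda=\mathbb Z f_3$. In the sense of [2, 21], this second choice describes the dynamically gauged theory.

### 5.2 The 3-group and the failure of the $BF$ theory

For the $(1,1)$ theory, (4.5) gives $\Delta=1$. For the $(2,0)$ theory, the first possible correction is $d_3$ on the 1-form field.

Let $m=2^k$. Since $Sq^2$ vanishes in degree one, (4.4) gives $d_3A=s_1\frac m2(\beta A)^2$. To find $s_1$, let $Q$ be the 4-skeleton of the infinite lens space $B\mathbb Z_m$. Let $A$ generate $H^1(Q;\mathbb Z_m)$ and set $x=\beta A$, so that $x^2$ generates $H^4(Q;\mathbb Z)=\mathbb Z_m$.

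If $d_3A$ vanished, $A$ would extend to a class in $K^{-1}(Q;\mathbb Z_m)$. The Bockstein of that class would be an element $\xi\in\tilde K^0(Q)$ with $m\xi=0$ and $c_1(\xi)=\pm x$. But
$$c_2(m\xi)=m\,c_2(\xi)+\binom m2x^2=\tfrac m2x^2\ne0 .$$
Hence $s_1=1$. The differential $d_3$ is the Postnikov class linking the 1-form and 3-form fields, and it vanishes at odd primes. This proves (1.4).

A Postnikov class alone does not show that two theories differ, since dual presentations of one theory can have different Postnikov classes. We therefore compare partition functions. The argument applies to any $d=6$ background for which $D$ has a summand $\mathbb Z_m$, with $m>1$ a power of 2 or 3.

It suffices to find $M$ with $\epsilon_{BF}(M)=1$ and $\Delta(M)>1$. Equation (1.3) then gives
$$|Z_K(M)|^2\le\mathcal Z_0(M)/\Delta(M)<|Z_{BF}(M)|^2, \tag{5.1}$$
whatever the quadratic refinement in K-theory. On the slab, the only term of the $BF$ action that can be nonzero is the Pontryagin square, evaluated on $H^3(M;D)$.

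For $m=3^k$, take $M=S^7/\mathbb Z_m$. Then $H^3(M;D)$ has odd order, so $\epsilon_{BF}=1$. We have
$$K^0(M)=\mathbb Z[z]/\big(z^4,(1+z)^m-1\big),\qquad K^1(M)=\mathbb Z,$$
where $\tilde K^0(M)$ has order $m^3$ and $z^3$ has order $m$. The relations imply $mz^2=0$ and $mz=-\binom m3z^3\neq0$. Thus
$$|K^1(M;\mathbb Z_m)|=m\,|\tilde K^0(M)[m]|<m^4=|H^{\rm odd}(M;\mathbb Z_m)|,$$
and $\Delta(M)>1$.

For $m=2^k$ the lens space can have a tadpole, so we use a different manifold. Embed $S^3$ in the boundary of $(S^3/\mathbb Z_m)\times D^5$ by $w\mapsto([w],w)$, regarding $S^3$ as the equator of $S^4$. Attach a 4-handle along this sphere. The result is a spin 8-manifold $W$ homotopy equivalent to $Q$, and we take $M=\partial W$.

Let $v$ be the generator of $H^4(W,M;\mathbb Z_m)\cong H_4(Q;\mathbb Z_m)=\mathbb Z_m$ dual to the core of the handle. Consider its Pontryagin square $\int_W\mathcal P(v)\in\mathbb Z_{2m}$.

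Twisting the framing of the handle by $\gamma\in\pi_3(SO(4))$ adds the Euler number of $\gamma$ to this quantity. To see this, form the boundary connected sum of $W$ with the disc bundle of $\gamma$ over $S^4$. A handle slide embeds the twisted manifold in this sum, and takes its generator to $v$ plus the Thom class. Every integer occurs as an Euler number, so we can choose the framing with $\int_W\mathcal P(v)=0$.

This choice has two consequences.

- Every class in $H^4(W,M;D)\cong D[m]$ is the image of $v$ under a homomorphism $\mathbb Z_m\to D$, so its Pontryagin square vanishes. This applies in particular to classes supported in a collar of $M$. Hence $\epsilon_{BF}(M)=1$.
- We have $\int_Wv^2=0$ modulo $m$, so by duality the map $H^4(W,M;\mathbb Z_m)\to H^4(W;\mathbb Z_m)$ vanishes. Restriction from $H^4(W;\mathbb Z_m)$ to $H^4(M;\mathbb Z_m)$ is then injective. Hence $d_3A=\frac m2x^2$ is nonzero on $M$, and $\Delta(M)>1$.

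This establishes (5.1) in all cases. In particular, the $BF$ theory fails for $\mathfrak{su}(N)$ whenever $\gcd(N,6)>1$. Taking $L=S^3/\Gamma$, it also fails for every $(2,0)$ theory of type $D$, and for $E_6$ and $E_7$.

### 5.3 The anomaly sector

For odd $N$ we can evaluate the partition function including its phase. Let $D=\mathbb Z_N$ with $\lambda(1,1)=u/N$. For $S^3/\mathbb Z_N$ we have $u=\pm1$, depending on the orientation. A general $D$ of odd order is an orthogonal sum of cyclic groups [25], and the answer is the product over the summands.

By (3.7),
$$q(a)=\frac{u}{2N}\int_Wa\,\bar a,\qquad a\in K^0(W,M;\mathbb Z_N),$$
where $\frac12$ is the inverse of 2 modulo $N$.

Conjugation splits $K^0(W,M;\mathbb Z_N)$ into eigenspaces $K_+\oplus K_-$. They are built from cohomology in degrees $0$ and $2$ modulo 4, respectively. The two are orthogonal, because the index on a spin 8-manifold is invariant under conjugation.

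Let $M$ be connected. Since $\Omega_7^{\rm Spin}=0$, it bounds, and by surgery we may choose the filling $W$ to be 3-connected. The groups $H^p(W,M;\mathbb Z_N)$ can then be nonzero only for $p=2,3,4,8$, and the coboundary map identifies $H^1(M;\mathbb Z_N)$ with $H^2(W,M;\mathbb Z_N)$. The only possible differential lands in the top degree, and so it vanishes. Hence the prefactor in (2.2) is the same for $Z_K$ and $Z_{BF}$.

The group $K_+$ is an extension of $H^4$ by $H^8$. On it, $q$ equals $\frac u{2N}\int_Wa_4^2$, where $a_4$ is the leading term. For this $W$ that is the entire $BF$ action.

The group $K_-$ contains exactly one class $a_A$ with leading term $\delta A$ for each $A\in H^1(M;\mathbb Z_N)$. Therefore
$$Z_K(W)=\frac{Z_{BF}(W)}{|H^1(M;\mathbb Z_N)|}\sum_Ae^{2\pi i\,\omega(M,A)},\qquad\omega(M,A)=q(a_A). \tag{5.2}$$

We claim that $\omega(M,A)$ can be computed from any spin filling and any $a\in K_-$ with leading term $\delta A$. Given two such choices $(W_1,a_1)$ and $(W_2,a_2)$, glue the fillings along $M$ and extend the classes by zero. By exactness, the leading term of $a_1+a_2$ vanishes on the closed manifold. This class then has filtration at least 6, so its square vanishes in dimension 8. The supports are disjoint and the orientation of $W_2$ is reversed, so $q(a_1)-q(a_2)=0$, as claimed.

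If $A$ extends over a filling, then $\delta A=0$ and we may take $a=0$. Also $\omega$ is additive under disjoint unions. It is therefore a homomorphism $\Omega_7^{\rm Spin}(B\mathbb Z_N)\to\mathbb R/\mathbb Z$.

For odd $N$, this bordism group is built from $H_7(B\mathbb Z_N)$ and $H_3(B\mathbb Z_N)\otimes\Omega_4^{\rm Spin}$. It is generated by any pair $(M,A)$ for which $\int A(\beta A)^3$ is a unit modulo $N$, together with the product of $K3$ and a 3-manifold on which $\int A\beta A$ is a unit. We evaluate $\omega$ on one generator of each kind.

Set $\ell=2N$. Let $W_1$ be the disc bundle of $\mathcal O(\ell)\to\mathbb{CP}^3$, and let $W_2$ be the product of $K3$ with the disc bundle of $\mathcal O(\ell)\to\mathbb{CP}^1$. Both are spin. In each case let $h$ be the hyperplane class and $U$ the Thom class.

The absolute class of $U$ is $\ell h$, so at the cochain level $U=\ell h+\delta\phi$ for an integral 1-cochain $\phi$. The restriction $A$ of $\phi$ to the boundary is closed modulo $N$, and it satisfies
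$$\delta A=U\pmod N,\qquad\beta A=-2h .$$
By Stokes' theorem, $\int_{\partial W_1}A(\beta A)^3=-8\int_{W_1}Uh^3=-8$. Similarly, $\int A\beta A=-2$ on the 3-dimensional factor of $\partial W_2$. Both are units, so these are the required generators.

Let $\mathcal L$ be the line bundle, trivialised on the boundary, with $c_1(\mathcal L)=U$. Take $a=(\mathcal L-\bar{\mathcal L})/2\in K_-$. Then $\operatorname{ch}a=\sinh U$, and the index theorem gives
$$\int_Wa\,\bar a=-\int_W\sinh^2U\,\Big(1-\frac{p_1}{24}\Big)=\int_W\Big(\frac{U^2p_1}{24}-\frac{U^4}{3}\Big).$$

On $W_2$ we have $U^4=0$ and $\int U^2p_1=-48\ell$. The index is $-4N$, so $\omega=0$. The class $A(\beta A)^3$ also vanishes on $\partial W_2$.

On $W_1$ we have $\int U^4=\ell^3$ and $p_1=(4+\ell^2)h^2$. This gives
$$\int_{W_1}a\,\bar a=\frac{\ell(4+\ell^2)}{24}-\frac{\ell^3}3=\frac N3\,(1-7N^2).$$
If $3\nmid N$, this is a multiple of $N$ and $\omega=0$. If $3\mid N$, it equals $N/3$ modulo $N$. Half of $N/3$ is $-N/3$ modulo $N$, so $\omega=-u/3$.

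Since $-8\equiv1\pmod3$, the values on the two generators give
$$\omega(M,A)=\begin{cases}-\dfrac u3\displaystyle\int_MA\cup(\beta A)^3,&3\mid N,\\[2mm] 0,&3\nmid N.\end{cases} \tag{5.3}$$
Together with (5.2), this proves (1.5), and it shows that $Z_K=Z_{BF}$ for $N$ coprime to 6. Combined with section 5.2, we conclude that the $BF$ partition function of the $(2,0)$ $\mathfrak{su}(N)$ theory is correct exactly when $\gcd(N,6)=1$.

The term (5.3) is an 't Hooft anomaly for the $\mathbb Z_N$ 0-form symmetry. For even $N$ divisible by 3, the same computation applies to the odd part of $\mathbb Z_N$. Both (5.3) and the source in (1.4) vanish when $A=0$. They also vanish when $M$ has torsion-free cohomology, as is often assumed.

As a check, take $M=S^7/\mathbb Z_N$ with $N$ odd and divisible by 3. The average in (1.5) is $\frac13(1+2e^{\pm2\pi i/3})$, whose squared modulus is $1/3$. On the other hand, inserting the groups $K^0(S^7/\mathbb Z_N)$ listed in [13] into (4.5) gives
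$$\Delta(S^7/\mathbb Z_N)=1,\ 4,\ 3,\ 12\qquad\text{for}\qquad\gcd(N,6)=1,\ 2,\ 3,\ 6 .$$
The value $\Delta=3$ agrees with (1.3). The extensions that change the charge group in [12, 13], where $S^7/\mathbb Z_N$ is the link, change the partition function here, where it is spacetime.

### 5.4 NSNS flux

Finally, put $k\ge1$ units of $H$ flux on $S^3/\mathbb Z_N$. Then $K_H^0(L)=\mathbb Z_N$ and $K_H^1(L)=\mathbb Z_k$ [11], so there is no continuous RR sector. In type IIB we have $D=\mathbb Z_N$, and in type IIA we have $D=\mathbb Z_k$.

T-duality exchanges the two string theories together with $N$ and $k$, so it preserves $D$. The factor $\Delta(M)$ is therefore the same in both frames. In particular, the description of the $(2,0)$ theory by $N$ NS5 branes in type IIA, for which $L=S^3$, has $D=\mathbb Z_N$. Its SymTFT obeys (1.4) and (1.5) as well, although the cohomology of that link has no torsion.
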